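\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Near-Linear Approximation Scheme for Geometric Multicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In GEOMETRIC $k$-CUT, polygons of $k$ colors with $n$ corners in total have to be separated, color from color, by a fence of minimum length. The problem is NP-hard for three colors, and the best approximation ratio known so far for general $k$ is about $1.705$. We give a randomized $(1+\eps)$-approximation algorithm with running time $\min\{k,1/\eps\}^{O(1/\eps)}\,n\log^{O(1)}n$, where $k$ is part of the input. It can be derandomized at a polynomial cost. For every fixed $k\ge3$, the dependence on $\eps$ is optimal: a running time of $2^{o(1/\eps)}n^{O(1)}$ would refute the Gap Exponential Time Hypothesis.
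\end{abstract}

\section{Introduction}

\subparagraph{Problem Definition.}
An instance of \emph{GEOMETRIC $k$-CUT} is a set of simple polygons with disjoint interiors, the \emph{objects}. They have $n$ \emph{corners} in total, counted with multiplicity. Each object has one of $k\ge2$ colors, and all colors occur. Objects may touch and may be arbitrarily thin. A \emph{fence} is a union $F$ of curves such that no component of $\mathbb R^2\setminus F$ meets objects of two colors. We look for a fence of minimum length $|F|$, and we denote this length by $\OPT$.

The problem is due to Abrahamsen, Giannopoulos, L\"offler, and Rote~\cite{aglr}. They solved the case $k=2$ in $O(n^4\log^3n)$ time and proved NP-hardness for $k=3$. They also showed that at most a factor $4/3$ is lost if the fence has to follow segments between corners. This restricted problem reduces to multiway cut in a graph, which gave them the ratio $2-\frac4{3k}$ and, in the journal version, the randomized ratio $\frac43\cdot1.2965$. The recent multiway cut algorithm of Brakensiek et al.~\cite{bhpz} improves this to $\frac43\cdot1.2787\approx1.705$. For three colors, the algorithms of~\cite{cct,kksty} lead to $\frac43\cdot\frac{12}{11}=\frac{16}{11}$. We know of no better bounds. No approximation scheme follows from this reduction: multiway cut is APX-hard in general graphs~\cite{djpsy}, and the scheme of Bateni et al.~\cite{bhkm} for planar graphs allows only one terminal of each color.

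More is known about some related problems. Abrahamsen et al.~\cite{fast} enclose objects of a single kind by a shortest system of fences. Arora and Chang~\cite{ac} and Dross et al.~\cite{dfwz} give approximation schemes for separating two or three classes of points by one or two Jordan curves, and Biedl et al.~\cite{bcflr} separate a few polygons from many others by a single curve. In our problem the fence is an arbitrary plane graph, and each color may occupy many of its faces.

\subparagraph{Our Results.}
Our main result, proved in Section~\ref{sec:approx}, is a randomized $(1+\eps)$-approximation algorithm with running time
\[
\min\{k,1/\eps\}^{O(1/\eps)}\;n\log^{O(1)}n
\]
(Theorem~\ref{thm:main}). All hidden constants are absolute, and nothing is assumed about the shapes or the spread of the objects. A deterministic version is slower by a factor $O((n/\eps)^4)$.

For fixed $k$, the dependence on $\eps$ is $2^{O(1/\eps)}$. In Section~\ref{sec:hard}, we show that this is optimal for every $k\ge3$ under the Gap Exponential Time Hypothesis (Theorem~\ref{thm:hard}). When $k$ is unbounded, the exponents in the two bounds differ by a factor $O(\log(1/\eps))$, and we do not know which of them is right.

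The algorithm is a dynamic program on Arora's randomly shifted quadtree~\cite{arora}. Its states prescribe colors along the boundary of a square, and a solution may violate them at a price. The precision with which we record a change of color depends on the distance to the next one. This idea is adapted from the sparsity-sensitive patching of Kisfaludi-Bak, Nederlof, and W\k{e}grzycki~\cite{knw}. Two further difficulties are specific to fences. First, an edge of an object may cross many squares, so we have to thin out the edges to reach near-linear time. Second, naming the colors in a state would cost a factor $k^{O(1/\eps)}$. We show that each square needs to know only $O(1/\eps^2)$ colors by name, and we select them with the frequency counters of Misra and Gries~\cite{mg}, merged as in Agarwal et al.~\cite{merge}.

In the running time, we count arithmetic operations, square roots, and the rounding of coordinates to a grid at unit cost. For rational input, all constructed points have polynomial bit size and lengths are needed only approximately, so the overhead in the bit model is polynomial.

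\section{Structure of Fences and Boundary Conditions}\label{sec:structure}

The colors are $1,\dots,k$. A \emph{label} is a color or one of the \emph{dummies} $0,-1,-2,\dots$. A \emph{coloring} of a region is a finite polygonal subdivision with a label on each face. Its \emph{fence} consists of the edges between faces of different labels. A coloring is \emph{feasible} if, within the region, the interior of every object has the color of that object. The fence of a feasible coloring of the plane is a solution to our problem.

\begin{lemma}\label{lem:opt}
There is an optimal fence $F^*$ that is a plane straight-line graph with $O(n)$ vertices and edges. It avoids the interiors of the objects, and each of its faces contains the interior of an object.
\end{lemma}

\begin{proof}
By Lemmas~1 and~2 of~\cite{aglr} (arXiv version), there is an optimal fence that is a plane straight-line graph, avoids the interiors of the objects, and has degree $3$ at every vertex that is not a corner. A face without an object could be merged with a neighbor, so there are at most $n$ faces. If $s$ vertices are not corners, the number of edges is at least $3s/2$ and, by Euler's formula, at most $2n+s$. Hence $s\le4n$.
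\end{proof}

We fix $F^*$. Let $\chi^*$ be the coloring that gives each face the color of its objects, and let the \emph{territory} $T_c$ be the closure of the union of the faces of color $c$. By optimality, every edge of $F^*$ lies between two different territories.

A \emph{boundary condition} $\beta$ for a convex polygon $P$ is a partition of $\partial P$ into finitely many labeled arcs. Its \emph{breakpoints} are the points where the label changes. We write $d(\beta,\beta')$ for the length of the set on which $\beta$ and $\beta'$ differ, and we identify a label with the corresponding constant condition. A coloring $\chi$ of $P$ induces a boundary condition $\partial\chi$, and we define
\[
\cost(\chi,\beta)=|\text{fence of }\chi|+d(\partial\chi,\beta).
\]
This way of relaxing a boundary condition is standard for minimal surfaces~\cite{giusti}. We use three immediate properties.
\begin{enumerate}
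\item[(P1)] Replacing $\beta$ by $\beta'$ changes the cost by at most $d(\beta,\beta')\le|\partial P|$.
\item[(P2)] Applying the same map to the labels of $\chi$ and $\beta$ does not increase the cost.
\item[(P3)] Let $P$ be cut into convex pieces with colorings $\chi_i$ and boundary conditions $\beta_i$. Let $\Delta(\beta;\beta_1,\beta_2,\dots)$ be the total length along which the conditions of two adjacent pieces differ, or some $\beta_i$ differs from $\beta$ on $\partial P$. By the triangle inequality, the union $\chi$ of the colorings satisfies
$\cost(\chi,\beta)\le\sum_i\cost(\chi_i,\beta_i)+\Delta(\beta;\beta_1,\beta_2,\dots)$.
\end{enumerate}
In the absence of objects, minimizing the cost is a Steiner forest problem.

\begin{lemma}\label{lem:convex}
Let $P$ be a convex polygon with at most eight vertices, let $\beta$ be a boundary condition with $t$ breakpoints, and let $r\ge2$. A coloring of $P$ whose cost is within a factor $1+1/r$ of the minimum can be found in time $2^{O(t)}r^{O(1)}$.
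\end{lemma}

\begin{proof}
The case $t=0$ is trivial. Otherwise, the breakpoints cut $\partial P$ into $t\ge2$ arcs. Call a partition of the breakpoints \emph{separating} if any two arcs of different labels are separated on $\partial P$ by two breakpoints from one class. Draw a ray from each breakpoint, directed away from a fixed interior point of $P$, and give each sector outside $P$ the label of its arc.

Suppose that each class of a separating partition is connected by a tree in $P$. The trees and the rays separate any two sectors of different labels. Thus the labels of the sectors extend to a coloring of $P$ whose cost is at most the total length of the trees.

Conversely, extend a coloring $\chi$ of $P$ by the sectors, and let $F$ be the part of the resulting fence in the closed polygon $P$. Then $|F|=\cost(\chi,\beta)$, and the components of $F$ induce a noncrossing partition of the breakpoints. Attach to each component its rays. On the sphere, the resulting compact sets meet only at infinity. By Janiszewski's theorem, two points that are separated by the union of such sets are separated by one of them. Hence any two sectors of different labels are separated by a single component with its rays. That component has a breakpoint on both parts of $\partial P$ between the two arcs, as otherwise the sectors could be joined outside $P$. So the partition is separating.

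It therefore suffices to try the at most $4^t$ noncrossing partitions and to approximate a Steiner minimal tree for each class. Suppose that the smallest axis-parallel square around the class has side length $\lambda>0$. Lay a grid of spacing $\lambda/(3rt)$ over it and move each grid point to the nearest point of $P$. The Steiner minimal tree lies in the convex hull of the class, has length at least $\lambda$, and has fewer than $t$ Steiner points, each of degree $3$. Moving them to the nearest of our candidate points adds at most $\lambda/r$. The Dreyfus--Wagner algorithm~\cite{dw} finds the best tree on the candidates in time $3^t(rt)^{O(1)}$.
\end{proof}

\section{Hardness of Approximating the Tricolored Case}\label{sec:hard}

We use the Gap Exponential Time Hypothesis (Gap-ETH)~\cite{dinur,mr} in the following form. There are constants $b$ and $\gamma>0$ such that, for $3$-CNF formulas with $N$ variables, each occurring in at most $b$ clauses, no randomized algorithm distinguishes in time $2^{o(N)}$ the satisfiable formulas from those for which every assignment violates at least $\gamma N$ clauses. The bound on the occurrences is obtained from the usual form, with $O(N)$ clauses, by the reduction of~\cite{py}.

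We build an instance with $\OPT=O(N^2)$ in which the two cases differ by $\Omega(N)$. This is the pattern of the lower bounds in~\cite{marx,knw}.

\subsection{An auxiliary problem on the grid}

\begin{definition}
A \emph{grid function} of order $m$ is a multilinear polynomial of degree at most $2$ in $0/1$-variables placed on the vertices of an $m\times m$ grid, in which only adjacent variables are multiplied. Its coefficients are integers and, except for the constant term, are bounded by an absolute constant.
\end{definition}

Minimizing a grid function is the planar spin glass problem with a magnetic field, which Barahona~\cite{barahona} proved NP-hard. We need a quantitative version.

\begin{lemma}\label{lem:gridfunction}
From a formula as above, we can construct in polynomial time a grid function $\Psi$ of order $O(N)$ such that $\min\Psi=0$ if the formula is satisfiable, and $\min\Psi\ge\gamma N/(b+1)$ if every assignment violates at least $\gamma N$ clauses.
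\end{lemma}

\begin{proof}
We may assume that no clause contains a variable twice. Take an array of \emph{blocks}, with a row for each variable and a column for each clause. A block has an input $x$ on the left and an input $y$ at the bottom. Its output on the right is $x$. Its output at the top is $y$, $y\lor x$, or $y\lor\neg x$, according to whether the variable is absent, positive, or negated in the clause. Since crossings can be replaced by planar circuits~\cite{mccoll}, a block can be realized by a planar circuit of constant size with AND and NOT gates.

Give each gate its own variables for its inputs and its output, and add up the penalties
\[
uv-2uw-2vw+3w,\qquad (u+w-1)^2,\qquad (u-w)^2
\]
for the gates $w=u\land v$, the gates $w=\neg u$, and the wires $w=u$, respectively. Each penalty is a nonnegative integer that vanishes exactly when its relation holds. The graph of the products is planar. It is therefore a minor of a grid of constant size, in such a way that the branch sets of the four terminals contain the midpoints of the four sides. Place each monomial on a vertex or an edge that represents it. For every grid edge $uw$ inside a branch set, add $(u-w)^2$ with a weight that exceeds the sum of the absolute values of all previous coefficients. The resulting function of the block is a nonnegative integer. It vanishes exactly when all branch sets are constant and the circuit is evaluated correctly.

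Let $\Psi$ be the sum of the functions of all blocks, of wire penalties between adjacent blocks, of a term $y$ for the bottom input $y$ of each column, and of a term $1-y'$ for its top output $y'$. A satisfying assignment gives $\Psi=0$. Conversely, if $\Psi=t$, then at most $t$ of these summands are positive. For each of them, mark the row and the column of one block that it involves. Every unmarked row carries a single truth value, and we give the other variables arbitrary values. A clause is satisfied if its column and the rows of its variables are unmarked. Hence at most $t+bt$ clauses are violated.
\end{proof}

\subsection{Building an instance from chambers}

A \emph{chamber} is an axis-parallel unit square with a \emph{list} of two of the colors $1,2,3$. The central interval of length $\delta=1/100$ on each side is a \emph{window}. Outside the windows, the horizontal sides have one color of the list and the vertical sides have the other. One half of a window may contain an uncolored interval, called an \emph{opening}. The other half may contain an interval in a color of the list. The rest of the window has the third color.

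We arrange $3m\times3m$ chambers in an array, with gaps of width $\tau=1/(36m^2)$ between them. Openings come in pairs that face each other, and the rectangle between such a pair is a \emph{passage}. We put a slightly larger box around the array. Everything in the box except the chambers and passages is filled with $O(m^2)$ rectangular objects, so that each chamber is bordered by the prescribed colors and all objects along the boundary of the box have color $1$. Let $M_0=O(m^2)$ be the total length of the common boundaries of objects of different colors.

A \emph{choice} $\sigma$ selects a color $\sigma_v$ from the list of each chamber $v$. Let $g(\sigma)$ be the sum, over all chambers $v$, of the length of the colored boundary of $v$ whose color is not $\sigma_v$, plus the width of the opening between $u$ and $v$ for every passage $uv$ with $\sigma_u\ne\sigma_v$.

\begin{lemma}\label{lem:simulate}
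There is a constant $\kappa>0$ such that, for every grid function $\Psi$ of order $m$, we can design the chambers so that $\min g=M_1+\kappa\min\Psi$. The design and the number $M_1$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
We first ignore the size of the windows. Up to an additive constant, we can charge any amount for choosing a color in a chamber, by putting an interval of that length and of the other color of the list into a window.

Since $2x_ux_v=x_u+x_v-[x_u\ne x_v]$, the function $\Psi$ is an affine function plus terms $w\,[x_u\ne x_v]$ or $w\,[x_u=x_v]$ with $w\ge0$, one for each grid edge. Represent the variable at $(i,j)$ by the chamber at $(3i,3j)$, with list $\{1,2\}$. The affine part is realized by charges. For each grid edge $uv$, there are two chambers between $u$ and $v$.

For a term $w\,[x_u\ne x_v]$, we give both of them the list $\{1,2\}$ and use three openings of width $w$.

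For a term $w\,[x_u=x_v]$, the four lists from $u$ to $v$ are $\{1,2\},\{2,3\},\{3,1\},\{1,2\}$. Two consecutive chambers share exactly one color $c$. We join them by an opening of width $2w$ and charge each of them $w$ for choosing $c$. The pair then pays $2w$ if both or neither choose $c$, and $3w$ otherwise. The only sequences that pay $2w$ three times are $2,2,1,1$ and $1,3,3,2$. The sequences $2,2,1,2$ and $1,3,3,1$ pay $7w$. So the minimum over the two middle chambers is $6w+w\,[\sigma_u=\sigma_v]$.

The unused chambers get no openings. Finally, we multiply all widths and charges by a constant $\kappa$ that makes them fit into the windows.
\end{proof}

\subsection{Solving the chambers}

The next lemma shows that it never helps to split a chamber, whatever happens at its windows.

\begin{lemma}\label{lem:chamber}
Let $\beta$ be a boundary condition for the unit square that, outside the windows, equals $c$ on the horizontal sides and $c'\ne c$ on the vertical sides. Then every coloring $\chi$ of the square satisfies $\cost(\chi,\beta)\ge\min\{d(c,\beta),d(c',\beta)\}$.
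\end{lemma}

\begin{proof}
Let $F$ be the fence of $\chi$ together with the set where $\partial\chi\ne\beta$. Since $d(c,\beta)\le2+2\delta$, we may assume that $|F|\le2+2\delta$. Consider the axis-parallel segments across the square that avoid the windows and the vertices of $F$. If such a segment misses $F$, its label is $c'$ throughout if it is horizontal and $c$ throughout if it is vertical. This cannot happen in both directions, so by symmetry we assume that all the horizontal segments meet $F$. They do so at least twice, because $\beta$ is the same at both ends.

Let $X$ and $Y$ be the sums of the horizontal and of the vertical extents of the edges of $F$. We have $Y\ge2-2\delta$, and the triangle inequality gives $X^2+Y^2\le|F|^2$. Thus $X\le4\sqrt\delta=0.4<(1-\delta)/2$. Consequently, there are vertical segments $s_1$ and $s_2$ across the square, to the left and to the right of the top and bottom windows, that miss $F$ and have label $c$.

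By horizontal projection, the part of $F$ to the left of $s_1$ is at least as long as the part of the left side where $\beta\ne c$. The same holds on the right. Each of these lengths is at least $1-\delta$, so $F$ has length at most $4\delta$ between $s_1$ and $s_2$. Some horizontal segment from $s_1$ to $s_2$ therefore misses $F$, and it has label $c$. By vertical projection, the parts of $F$ above and below it are at least as long as the parts of the top and bottom sides where $\beta\ne c$. The four parts of $F$ are disjoint, and hence $|F|\ge d(c,\beta)$.
\end{proof}

\begin{theorem}\label{thm:hard}
Assume Gap-ETH, and fix $k\ge3$. There is no $(1+\eps)$-approximation algorithm for GEOMETRIC $k$-CUT with running time $2^{o(1/\eps)}n^{O(1)}$, even if all objects are axis-parallel rectangles.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:gridfunction} and~\ref{lem:simulate}. We claim that
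\[
M_0+\min g\le\OPT\le M_0+\min g+1.
\]
For the upper bound, color the chambers by a best choice, each passage like one of its chambers, and the outside with color $1$. The side walls of the at most $18m^2$ passages contribute at most $2\tau$ per passage.

For the lower bound, let $\beta_v$ consist of the colors of $\chi^*$ just outside the chamber $v$. By Lemma~\ref{lem:chamber}, the closed chamber contains at least $d(\sigma_v,\beta_v)$ of the length of $F^*$, for some $\sigma_v$ in its list. The interior of a passage $uv$ contains at least the length along which $\beta_u$ and $\beta_v$ differ at facing points. If $\sigma_u\ne\sigma_v$, then at every position along the opening we have $\sigma_u\ne\beta_u$, $\beta_u\ne\beta_v$, or $\beta_v\ne\sigma_v$. Hence $|F^*|\ge M_0+g(\sigma)$.

Put $M=M_0+M_1=O(N^2)$. In the two cases of Gap-ETH, we have $\OPT\le M+1$ and $\OPT\ge M+\kappa\gamma N/(b+1)$, respectively. A $(1+\eps)$-approximation with a suitable $\eps=\Theta(1/N)$ tells them apart. As $n=O(N^2)$, this would take time $2^{o(N)}$. For $k>3$, we add a tiny square of each further color outside the box.
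\end{proof}

\section{Approximation}\label{sec:approx}

Let $r\ge4$ be a power of two. We compute a fence of length $(1+O(1/r))\OPT$, and in the end we take $r=\Theta(1/\eps)$. Section~\ref{sec:grid} sets up the quadtree. Sections~\ref{sec:round}, \ref{sec:scenes}, and~\ref{sec:lists} limit the breakpoints, the object edges, and the colors that a square has to deal with. Section~\ref{sec:dp} contains the dynamic program.

\subsection{The random quadtree}\label{sec:grid}

For each color, take the length of the longest edge of its objects, and let $\lambda$ be the second largest of these $k$ numbers. Only one color can occupy the unbounded face of $F^*$, so $\OPT\ge\lambda$. Enclosing all objects except those of one color shows that $\OPT\le n\lambda$. By trying $O(\log n)$ powers of two as scaling factors, we may therefore assume that
\[
rn\le\OPT\le2rn.
\]
We abandon a trial when it exceeds the time bound proved below. Every completed trial will produce a valid fence, and we return the shortest.

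Let $\Lambda$ be the smallest power of two with $\Lambda\ge Crn$, for a large constant $C$. The \emph{levels} are $\ell=1,2,4,\dots,\Lambda$. Let $H=O(\log(rn))$ be their number, rounded up to a power of two. \emph{Lattice points} are the points of $(\frac1\Lambda\mathbb Z)^2$, and \emph{lattice lines} are the axis-parallel lines through them. Choose a uniformly random lattice point $(a_1,a_2)$ in $[0,\Lambda)^2$, the \emph{shift}. The \emph{$\ell$-grid} consists of the lines $x\in a_1+\ell\mathbb Z$ and $y\in a_2+\ell\mathbb Z$. A given lattice line belongs to it with probability $1/(\Lambda\ell)$, and a given lattice point is one of its vertices with probability $1/(\Lambda\ell)^2$.

The shift is \emph{regular} if the $1$-grid contains no corner and no vertex of $F^*$, no vertex of the $1$-grid lies on $F^*$, and $F^*$ is disjoint from the $\Lambda$-grid. The first condition fails with probability $O(n/\Lambda)$. The fence $F^*$ meets $O(\Lambda\cdot\OPT)$ lattice points and lattice lines, so the other two fail with probability $O(\OPT/\Lambda)$. We choose $C$ so that the shift is regular with probability at least $9/10$. All statements about $F^*$, $\chi^*$, and running times below refer to a regular shift. In expectations, the other shifts contribute zero.

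The $\Lambda$-grid lies in the unbounded face of $F^*$, whose color we call $c_\infty$. In particular, all objects that meet the $\Lambda$-grid have color $c_\infty$. The algorithm abandons a trial if a corner lies on the $1$-grid or objects of two colors meet the $\Lambda$-grid.

For a square $Q$, let $tQ$ be the concentric square that is $t$ times as large, and let $n(R)$ be the number of corners in a set $R$. The \emph{roots} of our quadtree are the cells of the $\Lambda$-grid that contain a corner. A square $Q$ of side length $\ell>1$ is split into four children if $n(3Q)>0$. All other squares are \emph{leaves}. At most $9n$ squares are split on each level, so there are $O(nH)$ squares in total.

A lattice line that meets $F^*$ but avoids its vertices is cut by $F^*$ into intervals, which we call \emph{runs}. Each run has a single color in $\chi^*$. The runs do not depend on the shift, and there are $O(\Lambda\cdot\OPT)$ of them.

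\subsection{Rounding the boundary conditions}\label{sec:round}

\begin{definition}
A boundary condition for a square of side length $\ell$ is \emph{simple} if it has at most $k$ distinct nonzero labels and the following holds on each side. The label is $0$ outside $t\le r+2$ interior-disjoint intervals $J_1,\dots,J_t$ and is constant on each of them. Moreover, there are integers $j_1,\dots,j_t\ge0$ with $\sum_ij_i\le r+2\log_2H$ such that the endpoints of $J_i$, measured from an end of the side, are multiples of $2^{-j_i}\ell/r$.
\end{definition}

With $q$ available labels, there are only
\begin{equation}\label{eq:count}
(2q)^{O(r)}H^{O(1)}
\end{equation}
simple conditions, and they can be listed within this time. Indeed, on each side there are $2^{O(r)}H^2$ choices for $t$ and the $j_i$. The endpoints, rounded down to multiples of $\ell/r$, form a monotone sequence for which there are $2^{O(r)}$ choices. Another $2\sum_i j_i$ bits determine them exactly, and there are at most $q^{r+2}$ ways to label the intervals.

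\begin{lemma}\label{lem:round}
There are simple conditions $\beta_Q$ with labels in $\{0,\dots,k\}$, one for each square $Q$ of the quadtree, such that the errors $e_Q=d(\beta_Q,\partial(\chi^*|_Q))$ satisfy $\E\sum_Qe_Q=O(\OPT/r)$. For each root, $\beta_Q$ is the constant $c_\infty$.
\end{lemma}

\begin{proof}
Fix a level $\ell$. A line of the $\ell$-grid that misses $F^*$ keeps its color. On the other lines, we treat each run $I$ as follows. If $|I|<\ell/r$, we erase it. Otherwise, let $j\le\log_2H$ be the largest integer with $2^j\ell/r\le|I|$. We move each endpoint of $I$ inward to the nearest multiple of $2^{-j}\ell/r$, measured from a grid vertex. What remains of $I$ keeps its color, and everything else gets label $0$. This defines $\beta_Q$ for all squares of level $\ell$.

The surviving runs contained in one side of a square satisfy $\sum2^j\le r$, and at most two other runs meet that side. Hence $\beta_Q$ is simple.

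An erased run loses length $|I|$. Any other run loses at most
\[
2\cdot2^{-j}\frac\ell r\le\frac{4\ell^2}{r^2|I|}+\frac{2\ell}{rH},
\]
because either $2^{j+1}\ell/r>|I|$ or $2^j=H$. For an unbounded run, the first term is zero. The expected loss of a run $I$, summed over all levels, is therefore at most
\[
\sum_{\ell>r|I|}\frac{|I|}{\Lambda\ell}
+\sum_{\ell\le r|I|}\frac{4\ell}{\Lambda r^2|I|}
+\sum_\ell\frac2{\Lambda rH}
\le\frac{2+8+2}{\Lambda r}.
\]
There are $O(\Lambda\cdot\OPT)$ runs, and each loss affects at most two squares.
\end{proof}

\subsection{Thinning out the objects}\label{sec:scenes}

There may be $\Omega(n^2)$ incidences between object edges and leaves. We remove most of them by coloring in advance certain gaps that the optimal fence does not enter.

\begin{definition}
Let $R$ be a rectangle with sides on the $1$-grid. A \emph{scene} on $R$ consists of a list of object edges, which cut $R$ into faces, and an assignment of colors to some of these faces, such that within $R$ every object is covered by closed faces of its own color. The \emph{size} of the scene is the length of the list. The scene is \emph{faithful} if $\chi^*$ agrees with it on all colored faces.
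\end{definition}

The input is a faithful scene on any such rectangle, and a scene can be \emph{clipped} to a smaller rectangle by restriction.

A listed edge that meets $R$ but has no endpoint in $R$ intersects it in a \emph{chord}. Object edges do not cross and no corner lies on $\partial R$, so two chords are equal or disjoint. The chords cut $R$ into closed convex \emph{rooms}. A room has at most four chords, because they cut off disjoint nonempty sets of vertices of $R$. Along its boundary, the chords alternate with pieces of $\partial R$, which we call \emph{doors}.

A room is \emph{clean} if it contains no corner. At most $2n(R)$ rooms are not clean, and at most $2n(R)$ listed edges have an endpoint in $R$. No listed edge enters the interior of a clean room, since it would have to end in that room. Thus a clean room either has a single color or is uncolored, in which case we call it \emph{empty}. The \emph{color of a chord} is the color of an object to which it belongs. For a chord of an empty room, this object is unique and lies on the other side.

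To \emph{fill} an empty room whose chords all have the same color means to give it that color. To \emph{reduce} a scene means to delete all chords that lie between two clean rooms of the same color. Both operations produce a scene again. Like clipping, they can be carried out for all rooms by a plane sweep, in $O(1+s\log s)$ time for a scene of size $s$.

\begin{lemma}\label{lem:scenes}
In $O(n(r+H)\log n)$ time, we can compute a faithful scene on $3Q$ for every leaf $Q$. These scenes have total size $O(n(r+H))$.
\end{lemma}

\begin{proof}
We first compute scenes for the roots. We split the set of roots recursively, first by halving the number of occupied columns of the $\Lambda$-grid and then, within a column, by halving the number of roots. With each set that occurs we associate the bounding rectangle $R$ of its squares $3Q$. The recursion has depth $O(\log n)$, and at each depth a corner lies in at most nine of these rectangles. For each $R$, we clip the scene of the parent (initially, the input), fill all empty rooms, and reduce.

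The chords of $R$ belong to objects that meet the $\Lambda$-grid and hence lie in the unbounded face of $F^*$. A bounded face of $F^*$ therefore avoids both $\partial R$ and the chords. As it contains an object, it cannot meet a clean room. So $\chi^*$ equals $c_\infty$ on all clean rooms. The new scene is thus faithful, and each remaining chord bounds a room that is not clean. Its size is $O(n(R))$, and this phase takes $O(n\log^2n)$ time.

We now descend the quadtree. Let $Q$ be a square of side length $\ell$ that is split, with a faithful scene on $3Q$. We fill every empty room whose chords have a common color and whose doors have total length less than $\ell/2$. Then we reduce the scene and clip it to $3Q'$ for each child $Q'$.

Since $3Q'\subseteq2Q$, faithfulness has to be checked only in $2Q$. Suppose that a room is filled with color $c$, but that a component $U$ of its interior minus $T_c$ meets $2Q$. Change $\chi^*$ to $c$ on $U$. This is feasible because the room was empty. The part of $\partial U$ outside the doors disappears from the fence, and new fence appears only on the doors. If $\partial U$ avoids the doors, the fence gets shorter. Otherwise $U$ reaches from $2Q$ to $\partial(3Q)$, so its diameter is at least $\ell/2$ and $|\partial U|\ge\ell$. We then save more than $\ell/2$ and pay less than $\ell/2$. Both cases contradict the optimality of $F^*$.

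It remains to bound the size of the reduced scene. Let $x_Q$ be the number of points in $F^*\cap\partial(3Q)$. Every remaining chord is of one of four types.
\begin{itemize}
\item It bounds a room that is not clean. There are $O(n(3Q))$ such chords.
\item It bounds one of the at most $24$ rooms whose doors have total length at least $\ell/2$.
\item It bounds an empty room with chords of two colors. Some door of that room joins objects of different colors and hence meets $F^*$. There are $O(x_Q)$ such chords.
\item It lies between two clean rooms of different colors. Neither of them has just been filled, so by faithfulness the chord is contained in $F^*$. There are at most $x_Q$ such chords.
\end{itemize}
So the size is $O(1+n(3Q)+x_Q)$. The boundary of $3Q$ lies on the $\ell$-grid, which $F^*$ crosses $O(\OPT/\ell+n)$ times, and each crossing counts for $O(1)$ squares of that level. The sum over all levels is $O(\OPT+nH)=O(n(r+H))$.
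\end{proof}

For a leaf $Q$, let $V_Q(\beta)$ be the infimum of $\cost(\chi,\beta)$ over the colorings $\chi$ of $Q$ that extend its scene, clipped to $Q$. All these colorings are feasible.

\begin{lemma}\label{lem:leaf}
Let $Q$ be a leaf with a scene of size $s$, and let $\beta$ be simple. In $2^{O(r)}(s+1)\log n$ time, we can compute a feasible coloring of $Q$ whose cost $A_Q(\beta)$ with respect to $\beta$ satisfies
\[
A_Q(\beta)\le(1+1/r)V_Q(\beta)+O(n(Q)).
\]
\end{lemma}

\begin{proof}
Clip the scene to $Q$. Give each room the boundary condition that is $\beta$ on the doors and the color of the chord on each chord. A coloring that extends the scene has the color of a chord along one whole side of that chord. Its cost is therefore exactly the sum of its costs in the rooms, and the rooms can be treated independently.

In a colored clean room there is no choice. In an empty room we apply Lemma~\ref{lem:convex}, with $O(r)$ breakpoints. Rooms that are not clean exist only if $Q$ has side length $1$. There we give label $0$ to all uncolored faces, at a total cost of $O(n(Q))$.
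\end{proof}

\subsection{Short lists of colors}\label{sec:lists}

We now select the colors that a square knows by name. Let $K=r^2$. For each square $Q$, of side length $\ell$, and each color $c$, we define counters $w_Q(c)$ and $\mu_Q(c)$ from the bottom up. For a leaf, $w_Q(c)=4\ell$ if a face of color $c$ in its scene meets $Q$, and $w_Q(c)=0$ otherwise. For a square with children $Q_1,\dots,Q_4$,
\[
w_Q(c)=\min\Bigl\{4\ell,\ \sum_{i=1}^4\mu_{Q_i}(c)\Bigr\}.
\]
In both cases, let $\theta_Q$ be the $K$-th largest of the numbers $w_Q(1),\dots,w_Q(k)$, or $0$ if $k<K$, and put
\[
\mu_Q(c)=\max\{0,\,w_Q(c)-\theta_Q\},\qquad L_Q=\{c:\mu_Q(c)>0\}.
\]
Then $|L_Q|\le\min\{k,K\}$. We store only the nonzero counters.

The counter $w_Q(c)$ will bound the unpaid price of replacing $c$ by a dummy on $\partial Q$. At $Q$ we will pay an installment $\theta_Q$, but only for the $O(r)$ colors of $\beta_Q$. The next lemma shows that we can afford this.

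\begin{lemma}\label{lem:theta}
$\E\sum_Q\theta_Q=O(\OPT/r^2)$.
\end{lemma}

\begin{proof}
Call a vertex of the $\ell$-grid \emph{$\ell$-narrow} if it lies on a run of length at most $2\ell$. Let $\nu$ be the sum, over all levels $\ell$, of $\ell$ times the number of $\ell$-narrow vertices. A run $I$ contains at most $\Lambda|I|+1$ lattice points, so
\begin{equation}\label{eq:narrow}
\E\,\nu\le\sum_I\ \sum_{\ell\ge|I|/2}\ell\cdot\frac{\Lambda|I|+1}{(\Lambda\ell)^2}\le\sum_I\frac6\Lambda=O(\OPT).
\end{equation}

Let $Z_Q$ be the set of colors of $\chi^*$ at the four vertices of $Q$, and put
\[
W_Q=\sum_{c\notin Z_Q}w_Q(c),\qquad \Phi_Q=\sum_{c\notin Z_Q}\mu_Q(c).
\]
If $\theta_Q>0$, at least $K-4$ counters of colors outside $Z_Q$ decrease by the full amount $\theta_Q$. Hence $(K-4)\theta_Q\le W_Q-\Phi_Q$, and
\begin{equation}\label{eq:telescope}
(K-4)\sum_Q\theta_Q\le\sum_{Q\text{ split}}\Bigl(W_Q-\sum_i\Phi_{Q_i}\Bigr)+\sum_{Q\text{ leaf}}W_Q.
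\end{equation}
By~\eqref{eq:narrow}, it suffices to bound the right-hand side by $O(\OPT+\nu)$.

\emph{Split squares.} Let the children of $Q$ have side length $\ell$. Then
\[
W_Q-\sum_i\Phi_{Q_i}\le\sum_i\ \sum_{c\in Z_{Q_i}\setminus Z_Q}\mu_{Q_i}(c)\le64\ell.
\]
Suppose that none of the nine vertices of the children is $\ell$-narrow. Then the midpoint of each side of $Q$ has the color of one of the ends of that side, and the center has the color of one of the midpoints. So $Z_{Q_i}\subseteq Z_Q$ for all $i$, and the double sum is zero. A narrow vertex is used by at most four squares $Q$ of a level. The first sum in~\eqref{eq:telescope} is therefore $O(\nu)$.

\emph{Leaves.} Let $Q$ be a leaf of side length $\ell$. Say that a color $c$ \emph{escapes} if $T_c$ meets $\partial(tQ)$ for every $t\in[1,2]$. Consider a colored face of the scene on $3Q$ that meets $Q$. If its closure reaches $\partial(2Q)$, its color escapes, by faithfulness. Otherwise it is a polygonal region whose vertices are corners in $2Q$. Triangulating these regions shows that there are at most $2n(2Q)$ of them. Since $n(2Q)>0$ implies $\ell=1$, the colors that do not escape contribute at most $8n(2Q)$ to $W_Q$.

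Suppose that at least two colors escape. For each escaping color $c$, every curve $\partial(tQ)$ with $t\in[1,2]$ meets both $T_c$ and another territory, and hence meets $\partial T_c$. It follows that $|\partial T_c\cap2Q|\ge\ell/2$. Every edge of $F^*$ bounds two territories, so the escaping colors contribute at most $16\,|F^*\cap2Q|$ to $W_Q$.

Suppose that exactly one color escapes. It contributes at most $4\ell$, and only if it is not in $Z_Q$. In that case the color at a vertex of $Q$ does not escape, so the horizontal run through this vertex stays inside $2Q$ and the vertex is $\ell$-narrow.

Altogether,
\[
\sum_{Q\text{ leaf}}W_Q\le O(n)+O(\nu)+16\sum_{Q\text{ leaf}}|F^*\cap2Q|.
\]
Finally, let $p\in2Q$ for a leaf $Q$ of side length $\ell>1$. There is no corner in $3Q$, but there is one in $3P$, where $P$ is the parent of $Q$. The $L_\infty$-distance from $p$ to the nearest corner is thus between $\ell/2$ and $6\ell$. So each point lies in $2Q$ for only $O(1)$ leaves $Q$, and the last sum is $O(\OPT)$.
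\end{proof}

\subsection{Finding a good fence}\label{sec:dp}

For a simple condition $\beta$ on a square $Q$, let $\pi_Q(\beta)$ be obtained by keeping the label $0$ and the colors in $L_Q$, and renaming the other labels to $-1,-2,\dots$ in the order of their first appearance along $\partial Q$. The result is again simple. We define
\[
D_Q(\beta)=A_Q(\pi_Q(\beta)).
\]
For a leaf, $A_Q$ is given by Lemma~\ref{lem:leaf}. For a square with children $Q_1,\dots,Q_4$, we put
\begin{equation}\label{eq:dp}
A_Q(\beta)=\min_{\beta_1,\dots,\beta_4\text{ simple}}\ \Bigl(\Delta(\beta;\beta_1,\dots,\beta_4)+\sum_{i=1}^4D_{Q_i}(\beta_i)\Bigr).
\end{equation}
A color $c$ is \emph{admissible} if all objects that meet the $\Lambda$-grid have color $c$. The algorithm computes
\[
D=\min_{c\text{ admissible}}\ \sum_{Q\text{ root}}D_Q(c).
\]

\begin{lemma}\label{lem:sound}
Every completed trial yields a fence of length at most $D$. With the right scaling and a regular shift, the trial takes $\min\{k,r\}^{O(r)}\,n\log^{O(1)}n$ time.
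\end{lemma}

\begin{proof}
We show by induction that for every simple $\beta$, the square $Q$ has a feasible coloring of cost at most $D_Q(\beta)$ with respect to $\beta$. Lemma~\ref{lem:leaf} for a leaf, and (P3) for a split square, give a feasible coloring with at most this cost with respect to $\pi_Q(\beta)$. Now map the negative labels of $\pi_Q(\beta)$ back to the labels that they replaced. This map fixes all colors, so it preserves feasibility, and by (P2) it does not increase the cost. Note that faithfulness was not used.

An object either lies inside a root or meets the $\Lambda$-grid. Giving the admissible color $c$ to everything outside the roots thus produces a feasible coloring of the plane. To output a fence, we trace back the minima in~\eqref{eq:dp} and collect all segments that are counted in the terms $\Delta$ and in the costs at the leaves. Their total length is at most $D$, and they contain the fence of this coloring.

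We need $A_Q$ only for conditions of the form $\pi_Q(\beta)$. Their labels come from a set of size $O(\min\{k,r^2\})$. In~\eqref{eq:dp}, nonzero labels that occur neither in $\beta$ nor in any $L_{Q_i}$ can be renamed injectively to the first unused dummies without changing any term. So $q=O(\min\{k,r^2\})$ labels suffice there as well. By~\eqref{eq:count}, each of the $O(nH)$ split squares takes $\min\{k,r\}^{O(r)}H^{O(1)}$ time. The leaves are covered by~\eqref{eq:count} and Lemmas~\ref{lem:scenes} and~\ref{lem:leaf}. For a root, $D_Q(c)$ is the same for all $c\notin L_Q$, so the $k$ sums in the definition of $D$ can be evaluated together in $O(nK)$ time. Since $H=O(\log(rn))$, the bound follows.
\end{proof}

\begin{lemma}\label{lem:quality}
$\displaystyle D\le(1+1/r)\OPT+O\Bigl(n+\sum_Qe_Q+r\sum_Q\theta_Q\Bigr)$.
\end{lemma}

\begin{proof}
Define budgets $B_Q=B'_Q+(8r+16)\theta_Q$, where
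\[
B'_Q=\begin{cases}
(1+1/r)\,|F^*\cap Q|+2e_Q+O(n(Q))&\text{if $Q$ is a leaf,}\\[2pt]
e_Q+\sum_i(B_{Q_i}+e_{Q_i})&\text{if $Q$ has children $Q_1,\dots,Q_4$,}
\end{cases}
\]
and the term $O(n(Q))$ is the one from Lemma~\ref{lem:leaf}. For a set $X$ of colors, let $\beta_Q^X$ be the condition $\beta_Q$ of Lemma~\ref{lem:round} with each $c\in X$ replaced by the dummy $-c$. It is simple. We prove by induction that, for all $Q$ and $X$,
\begin{equation}\label{eq:induction}
D_Q(\beta_Q^X)\le B_Q+2\sum_{c\in X}\mu_Q(c).
\end{equation}
The lemma follows by taking $X=\emptyset$ and summing over the roots, since there $\beta_Q=c_\infty$, and $c_\infty$ is admissible.

Let $Y$ be the set of those colors of $\beta_Q$ that are in $X$ or are not in $L_Q$. Then $|Y|\le4r+8$. We have $w_Q(c)\le\mu_Q(c)+\theta_Q$ for all $c$, and $\mu_Q(c)=0$ for $c\in Y\setminus X$. So~\eqref{eq:induction} follows once we show that
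\begin{equation}\label{eq:step}
D_Q(\beta_Q^X)\le B'_Q+2\sum_{c\in Y}w_Q(c).
\end{equation}
The conditions $\pi_Q(\beta_Q^X)$ and $\beta_Q^Y$ differ only by a permutation of the negative labels. Such a permutation changes neither $V_Q$ at a leaf nor the value of~\eqref{eq:dp} at a split square, so we may work with $\beta_Q^Y$. Let $\ell$ be the side length of $Q$, and let $Y'=\{c\in Y:w_Q(c)<4\ell\}$. Since $|\partial Q|=4\ell$,
\begin{equation}\label{eq:cap}
d(\beta_Q^Y,\beta_Q^{Y'})\le\sum_{c\in Y\setminus Y'}w_Q(c).
\end{equation}

If $Q$ is a leaf, the colors of $Y'$ do not occur in its scene within $Q$. Replace each $c\in Y'$ by $-c$ in $\chi^*|_Q$. By faithfulness, the result extends the scene. Its cost with respect to $\beta_Q^{Y'}$ is $|F^*\cap Q|+e_Q$. By (P1) and~\eqref{eq:cap},
\[
V_Q(\beta_Q^Y)\le|F^*\cap Q|+e_Q+\sum_{c\in Y}w_Q(c),
\]
and Lemma~\ref{lem:leaf} gives~\eqref{eq:step}.

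If $Q$ is split, take $\beta_i=\beta_{Q_i}^{Y'}$ in~\eqref{eq:dp}. Wherever two of the conditions $\beta_Q,\beta_{Q_1},\dots,\beta_{Q_4}$ disagree, one of them disagrees with $\chi^*$. Together with~\eqref{eq:cap}, this gives
\[
\Delta(\beta_Q^Y;\beta_1,\dots,\beta_4)\le e_Q+\sum_ie_{Q_i}+\sum_{c\in Y\setminus Y'}w_Q(c).
\]
For $c\in Y'$ we have $w_Q(c)=\sum_i\mu_{Q_i}(c)$. The inductive hypothesis therefore gives
\[
\sum_iD_{Q_i}(\beta_i)\le\sum_iB_{Q_i}+2\sum_{c\in Y'}w_Q(c).
\]
Adding the last two inequalities proves~\eqref{eq:step}.
\end{proof}

Recall that $n\le\OPT/r$. By Lemmas~\ref{lem:round} and~\ref{lem:theta}, the error term in Lemma~\ref{lem:quality} has expectation $O(\OPT/r)$. By Markov's inequality, with probability at least $1/2$ the shift is regular and $D\le(1+O(1/r))\OPT$. A deterministic algorithm can try all $\Lambda^4=O(r^4n^4)$ shifts. Choosing $r=\Theta(1/\eps)$ and applying Lemma~\ref{lem:sound}, we arrive at our main result.

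\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given $0<\eps\le1/2$ and an instance of GEOMETRIC $k$-CUT with any number $k$ of colors, runs in time
\[
\min\{k,1/\eps\}^{O(1/\eps)}\;n\log^{O(1)}n
\]
and, with probability at least $1/2$, returns a fence of length at most $(1+\eps)\OPT$. Such a fence can be found deterministically in time $\min\{k,1/\eps\}^{O(1/\eps)}\,n^5\log^{O(1)}n$.\qed
\end{theorem}

\end{document}
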